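\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools, array}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\pdim}{\mathrm{pdim}}
\newcommand{\adim}{\mathrm{adim}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\ld}{\lambda}
\newcommand{\sg}{\sigma}

\numberwithin{equation}{section}

\begin{document}

\title[Induced matchings and projective dimension]{Matrices supported on induced matchings and the projective dimension of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

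\begin{abstract}
In this paper, we determine the largest projective dimension of an $n$-vertex graph up to an absolute constant factor, over every field. It has order $\sqrt{n/\log n}$ over an infinite field and order $\sqrt{n/\log \min(q,n)}$ over $\bF_q$. Thus the lower bounds of Pudl\'ak--R\"odl and R\'onyai--Babai--Ganapathy are sharp. We obtain the same result for the affine dimension, and we extend both results to graphs of any given maximum degree. We also prove that the largest span program size of a Boolean function of $k$ variables over an infinite field has order $2^{k/2}/\sqrt{k}$. The constructions use matrices with fixed zero entries whose free entries split into large diagonal submatrices.
\end{abstract}
\maketitle

%-----------------------------------------
\section{Introduction} \label{Sec1}

The projective dimension of a graph, introduced by Pudl\'ak and R\"odl \cite{PR92}, measures how economically the graph can be described by intersections of linear subspaces. Their motivation was that it gives lower bounds for the size of branching programs. To define it, let $G$ be a finite simple graph and let $F$ be a field. The \emph{projective dimension} $\pdim_F(G)$ is the least $d$ for which there are subspaces $W_v \subseteq F^d$, one for each vertex, such that for all distinct vertices $u$ and $v$,
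$$
W_u \cap W_v \neq 0 \iff uv \in E(G).
$$
The \emph{affine dimension} $\adim_F(G)$, which Razborov \cite{Raz90} related to formula size, is defined in the same way with nonempty affine subspaces $A_v \subseteq F^d$ and the condition $A_u \cap A_v \neq \varnothing$. We refer to \cite{PR94, DKS19} for more on these parameters.

Over a fixed finite field, counting subspaces shows that almost all graphs on $n$ vertices have projective dimension at least a constant times $\sqrt{n}$. Over an infinite field, one counts zero-patterns of polynomials instead. This was done for $\bR$ by Pudl\'ak and R\"odl, and for an arbitrary field by R\'onyai, Babai and Ganapathy.

\begin{thm}[Pudl\'ak--R\"odl \cite{PR92}, R\'onyai--Babai--Ganapathy \cite{RBG01}] \label{thm1a}
There is an absolute constant $c>0$ such that for every field $F$, almost all graphs $G$ on $n$ vertices satisfy
$$
\pdim_F(G) \ge c \sqrt{\frac{n}{\log n}}.
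$$
\end{thm}

In the other direction, assigning vectors in general position to the edges shows that a graph of maximum degree $\Delta$ has projective dimension at most $2\Delta$ over an infinite field (cf. \cite{PR94}). We do not know of a published upper bound for the projective dimension of all $n$-vertex graphs which is smaller than $n^{1-o(1)}$. This leaves the following problem.

\begin{quest} \label{quest1b}
What is the order of magnitude of the largest projective dimension of an $n$-vertex graph? In particular, is the logarithm in Theorem \ref{thm1a} necessary?
\end{quest}

Upper bounds of square root type are known in neighboring models. Ne\v{c}iporuk \cite{Nec62} arranged the truth table of a Boolean function of $k$ variables as a square matrix and selected one entry with two binary trees. This gives span programs, in the sense of Karchmer and Wigderson \cite{KW93}, of size $O(2^{k/2})$. The same arrangement underlies the protocols for conditional disclosure of secrets in \cite{BIKK14, GKW15}, and it adapts easily to a bound $O(\sqrt{n})$ for the variant of the projective dimension in which only the pairs across a bipartition are constrained. These constructions store one bit in each matrix entry, so they gain nothing from the size of the field. For span programs over an infinite field, they exceed the lower bound given by the method of \cite{RBG01} by a factor $\sqrt{k}$.

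We show that in all of these problems the counting bound is the truth. Table \ref{table1} summarizes the outcome.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Parameter & Field & Order & Lower bound & Upper bound \\ \hline
$\pdim_F$ & fixed finite & $n^{1/2}$ & counting & Theorem \ref{thm1c} \\ \hline
$\pdim_F$ & $\bR$ & $(n/\log n)^{1/2}$ & \cite{PR92} & Theorem \ref{thm1c} \\ \hline
$\pdim_F$ & infinite & $(n/\log n)^{1/2}$ & \cite{RBG01} & Theorem \ref{thm1c} \\ \hline
Span program size & $\bF_2$ & $2^{k/2}$ & counting & \cite{Nec62} \\ \hline
Span program size & infinite & $(2^k/k)^{1/2}$ & method of \cite{RBG01} & Theorem \ref{thm1e} \\ \hline
\end{tabular}
\bigskip
\caption{Worst-case orders for graphs on $n$ vertices and functions of $k$ variables}
\label{table1}
\end{table}

%-----------------------------------------
\subsection{Main results} \label{Sub11}

We write $A \ll B$ if $A \le CB$ for an absolute constant $C$, and $A \asymp B$ if $A \ll B \ll A$. The constants never depend on the field. For a field $F$ and an integer $n \ge 2$, put
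$$
Q := \min(|F|, n),
$$
so that $Q = n$ when $F$ is infinite. Our first theorem answers Question \ref{quest1b}.

\begin{thm}[Corollary \ref{cor6b}] \label{thm1c}
Let $F$ be a field. Every graph $G$ on $n \ge 2$ vertices satisfies
$$
\pdim_F(G), \ \adim_F(G) \ll \sqrt{\frac{n}{\log Q}},
$$
and both parameters have this order of magnitude for almost all graphs on $n$ vertices.
\end{thm}

\begin{rmk}
A subspace of $F^d$ depends on at most $d^2/4$ parameters. Over an infinite field, Theorem \ref{thm1c} therefore realizes the roughly $n^2/4$ edges of a typical graph using only $O(n^2/\log n)$ parameters. A naive comparison of equations and unknowns would predict the order $\sqrt{n}$, and this prediction is false.
\end{rmk}

We deduce Theorem \ref{thm1c} from a result which also tracks the degrees. Let $\pdim_F(n,\Delta)$ and $\adim_F(n, \Delta)$ be the largest values of the two parameters among the graphs on $n$ vertices with maximum degree at most $\Delta$.

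\begin{thm}[Theorem \ref{thm6a}] \label{thm1d}
For every field $F$ and all integers $1 \le \Delta < n$, we have
$$
\pdim_F(n,\Delta) \asymp \adim_F(n,\Delta) \asymp \sqrt{\frac{\Delta \log (2n/\Delta)}{\log Q}} + \frac{\log n}{\log Q}.
$$
\end{thm}

For example, over an infinite field the bound $2\Delta$ improves to $O(\sqrt{\Delta})$, and this is best possible for $\Delta \le n^{0.99}$.

The same construction determines the worst-case size of span programs. We denote by $\SP_F(f)$ the least size of a span program over $F$ which computes $f$; the definition is recalled in Section \ref{Sec7}.

\begin{thm}[Theorem \ref{thm7b}] \label{thm1e}
Let $F$ be a field and let $k \ge 1$. Every function $f : \{0,1\}^k \to \{0,1\}$ satisfies
$$
\SP_F(f) \ll \sqrt{\frac{2^k}{\min(k, \log |F|)}},
$$
and $\SP_F(f)$ has this order of magnitude for almost all $f$.
\end{thm}

Let us describe the main construction. We want a matrix to store $\gg \log Q$ bits per entry, in such a way that each bit can be read by testing whether the graph of the matrix meets a fixed subspace. For a diagonal matrix, one such test can decide whether \emph{at least one} of many chosen diagonal entries has a given value. Hall's theorem, applied to the incidences of points and planes, shows that these tests suffice. A diagonal matrix wastes almost all of its positions, however. We therefore fix at most half of the entries to be zero, in a pattern for which the remaining entries split into diagonal submatrices of polynomial size. Such patterns are dense Ruzsa--Szemer\'edi graphs, whose existence was discovered by Alon, Moitra and Sudakov \cite{AMS13}.

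The upper bounds are the contribution of this paper. The lower bounds follow the counting method of \cite{PR92, RBG01}, and we prove them in the uniform form that we need.

%-----------------------------------------
\subsection{Future work} \label{Sub12}

We have not tried to optimize the constants. It would be interesting to know whether $\pdim_{\bR}(G)/\sqrt{n/\log n}$ converges in probability for a uniformly random graph $G$, and whether the limit is the same for all infinite fields. Our results say nothing about explicit graphs of large projective dimension, which are what the application to branching programs requires.

%-----------------------------------------
\subsection{Outline of the paper} \label{Sub13}

Section \ref{Sec2} reduces the representation of a bipartite graph to the storage of sets in matrices. The lower bounds for graphs are proved in Section \ref{Sec3}. Section \ref{Sec4} contains the main construction, and Section \ref{Sec5} combines it with a random construction for small sets. We finish the proofs of Theorems \ref{thm1c} and \ref{thm1d} in Section \ref{Sec6}, and we treat span programs in Section \ref{Sec7}.

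%-----------------------------------------
\section{Preliminaries} \label{Sec2}

\subsection{Notation and terminology} \label{Sub21}

We keep the following conventions.

\begin{itemize}
\item Logarithms have base $2$, and $[n] := \{1, \ldots, n\}$. The set of $m \times m$ matrices over $F$ is $\M_m(F)$.

\item Given $F$ and $n \ge 2$, we put $Q := \min(|F|,n)$ and $\ell := \lceil 3 \log n/\log Q \rceil$. Then
\begin{equation} \label{eq2a}
|F|^{\ell} \ge Q^{\ell} \ge n^3 \quad \text{and} \quad \ell \le \frac{4 \log n}{\log Q}.
\end{equation}

\item We fix a subset $\Omega \subseteq F$ of size $Q$. An affine subspace $A \subseteq F^e$ of dimension $j$ projects injectively to some set of $j$ coordinates. Hence a uniformly random $z \in \Omega^e$ satisfies
\begin{equation} \label{eq2b}
\mathbb{P}(z \in A) \le Q^{j-e}.
\end{equation}

\item A property holds for \emph{almost all} graphs if the proportion of graphs on $[n]$ which have it tends to $1$ as $n \to \infty$, uniformly in $F$. The same convention applies to Boolean functions of $k$ variables.
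\end{itemize}

\subsection{Pointed representations and matrix models} \label{Sub22}

The next definition lets us treat the projective and the affine dimension together.

\begin{defn}
A \emph{pointed representation} of $G$ in $F^d$ consists of subspaces $W_v \subseteq F^d$ and a linear form $\ld$ on $F^d$ such that for all distinct vertices $u$ and $v$,
\begin{enumerate}
\item $W_u \cap W_v = 0$ if $uv \notin E(G)$;
\item $W_u \cap W_v$ contains a vector $w$ with $\ld(w) = 1$ if $uv \in E(G)$.
\end{enumerate}
We write $\rho(G)$ for the least $d$ for which such a representation exists.
\end{defn}

\begin{lem} \label{lem2a}
Let $G$ and $G'$ be graphs on $[n]$.
\begin{enumerate}
\item $\pdim_F(G) \le \rho(G)$ and $\adim_F(G) \le \rho(G) + \ell$.
\item $\rho(G \cup G') \le \rho(G) + \rho(G')$.
\item If $G$ has maximum degree $\Delta$, then $\rho(G) \le 2\Delta + \ell$.
\end{enumerate}
\end{lem}

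\begin{proof}
The first inequality in (1) is immediate. For the second, we work in $F^{\rho(G)} \times F^{\ell}$. A vertex $v$ of positive degree receives the nonempty affine subspace $\{ w \in W_v : \ld(w) = 1 \} \times \{0\}$. The isolated vertices receive distinct points with nonzero second component, which is possible by \eqref{eq2a}.

For (2), take the direct sums of the subspaces and the sum of the two linear forms.

For (3), give each edge an independent uniformly random vector in $\{1\} \times \Omega^{2\Delta+\ell-1}$. Let $W_v$ be spanned by the vectors of the edges at $v$, and let $\ld$ be the first coordinate. The condition for edges clearly holds. If $u$ and $v$ are not adjacent, then no edge is incident to both, and at most $2\Delta$ edges are incident to one of them. By \eqref{eq2b}, the vectors of these edges are linearly dependent with probability at most
$$
\sum_{j=0}^{2\Delta-2} Q^{j-(2\Delta+\ell-1)} \le Q^{-\ell} \le n^{-3}.
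$$
With positive probability this happens for no nonadjacent pair, and then $W_u \cap W_v = 0$ for all such pairs.
\end{proof}

\begin{defn}
Let $\cS$ be a family of subsets of a finite set $X$. A \emph{matrix model of order $m$} for $\cS$ consists of matrices $V_S \in \M_m(F)$ for $S \in \cS$, subspaces $U_x \subseteq F^m \times F^m$ for $x \in X$, and a linear form $\ld$ on $F^m$, such that the space
$$
Z(x,S) := \{ w \in F^m : (w, V_S w) \in U_x \}
$$
is zero if $x \notin S$, and contains a vector $w$ with $\ld(w)=1$ if $x \in S$.
\end{defn}

A matrix model does not control the intersections of the spaces $U_x$ with each other, nor those of the graphs of the matrices $V_S$. We remove these intersections by placing the two families in opposite reguli, a classical configuration of projective geometry.

\begin{lem} \label{lem2b}
Let $H$ be a bipartite graph on $[n]$ with bipartition $\{X, Y\}$. Suppose that the family of neighborhoods $N(y) \subseteq X$ of the vertices $y \in Y$ has a matrix model of order $m \ge \ell$. Then $\rho(H) \le 8m$.
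\end{lem}

\begin{proof}
Put $E = F^m \times F^m$ and $W_y = \{ (w, V_{N(y)}w) : w \in F^m \}$. Choose pairwise commuting endomorphisms $T_v$ of $E$, for $v \in [n]$, whose pairwise differences are invertible. If $F$ is infinite, we take distinct scalars. If $F$ is finite, we identify $E$ with the extension of $F$ of degree $2m$, which has at least $n$ elements by \eqref{eq2a}, and take multiplications by distinct elements. For $x \in X$ and $y \in Y$, define subspaces of $E^4$ by
\begin{align*}
\widetilde{W}_x & = \{ (a, T_x a, b, T_x b) : a \in U_x, \ b \in E \}, \\
\widetilde{W}_y & = \{ (a, b, T_y a, T_y b) : a \in W_y, \ b \in E \}.
\end{align*}
The subspaces of two distinct vertices on the same side intersect trivially, because $T_u - T_v$ is invertible. Since $T_x$ and $T_y$ commute, we also have
$$
\widetilde{W}_x \cap \widetilde{W}_y = \{ (a, T_x a, T_y a, T_x T_y a) : a \in U_x \cap W_y \}.
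$$
The projection to the first $m$ coordinates maps this space isomorphically onto $Z(x, N(y))$. Composing this projection with $\ld$ gives the required linear form.
\end{proof}

%-----------------------------------------
\section{Lower bounds} \label{Sec3}

We use the following estimate, which is due to Heintz. A short proof of a sharper bound is given in \cite{RBG01}.

\begin{thm}[\cite{Hei83, RBG01}] \label{thm3a}
Let $f_1, \ldots, f_N$ be polynomials of degree at most $D$ in $e$ variables over a field $F'$. As $\xi$ ranges over $(F')^e$, the set $\{ i : f_i(\xi) = 0 \}$ takes at most $(ND+1)^e$ values.
\end{thm}

\begin{lem} \label{lem3b}
Let $A_1, \ldots, A_N$ be matrices with $D$ columns whose entries are polynomials of degree at most $1$ in $e$ variables over $F$. As $\xi$ ranges over $F^e$, the sequence $(\rank \, A_i(\xi))_{i \in [N]}$ takes at most $(ND^2+1)^e$ values.
\end{lem}

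\begin{proof}
For $i \in [N]$ and $r \in [D]$, let $f_{i,r} = \det (Y A_i Y')$, where $Y$ has $r$ rows, $Y'$ has $r$ columns, and the entries of $Y$ and $Y'$ are new indeterminates. Let $F'$ be the field generated over $F$ by all these indeterminates. Then $f_{i,r}$ is a polynomial over $F'$ of degree at most $D$ in the original $e$ variables. For $\xi \in F^e$, we have $f_{i,r}(\xi) \ne 0$ if and only if $\rank \, A_i(\xi) \ge r$. Now apply Theorem \ref{thm3a} to these $ND$ polynomials.
\end{proof}

\begin{lem} \label{lem3c}
Let $1 \le d \le n$. At most $Q^{10nd^2}$ graphs $G$ on $[n]$ satisfy $\pdim_F(G) \le d$. The same holds for $\adim_F$.
\end{lem}

\begin{proof}
Describe the subspace of a vertex $v$ as the row space of a matrix $B_v \in \M_d(F)$, translated in the affine case by a vector $p_v \in F^d$. This takes at most $2nd^2$ field elements in total, which proves the lemma when $|F| \le n$.

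Suppose that $|F| > n$. In the projective case, the adjacency of $u$ and $v$ is determined by the ranks of $B_u$, $B_v$ and the matrix $B_{uv}$ obtained by stacking them. In the affine case, $u$ and $v$ are adjacent exactly when appending the row $p_u - p_v$ to $B_{uv}$ does not increase the rank. In both cases $G$ is determined by the ranks of at most $n^2$ matrices with $d$ columns. By Lemma \ref{lem3b}, the number of graphs is at most $(n^2d^2+1)^{2nd^2} \le n^{10nd^2}$.
\end{proof}

\begin{prop} \label{prop3d}
Let $1 \le \Delta < n$, and let $d$ be either $\pdim_F(n,\Delta)$ or $\adim_F(n,\Delta)$. Then
$$
d \gg \frac{\log n}{\log Q} \quad \text{and} \quad d^2 \gg \frac{\Delta \log(2n/\Delta)}{\log Q}.
$$
\end{prop}

\begin{proof}
A projective representation of a matching with $\lfloor n/2 \rfloor$ edges gives a different nonzero vector for each edge. An affine representation of the empty graph gives $n$ distinct points. In both cases $F^d$ has at least $(n+1)/2 \ge \sqrt{n}$ elements. Hence $d \ge 1$, and $Q^d \ge \sqrt{n}$ whether $Q = |F|$ or $Q = n$. This is the first inequality.

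For the second inequality we may assume that $d \le n$. Put $\Delta' = \min(\Delta, \lfloor n/2 \rfloor) \ge \Delta/2$ and $s = \lfloor n/(2\Delta') \rfloor \ge n/(4\Delta')$. Choose disjoint sets $X_1, \ldots, X_{\Delta'}, Y_1, \ldots, Y_{\Delta'} \subseteq [n]$ of size $s$. Between $X_i$ and $Y_j$, place either a perfect matching or no edges. This gives $(s!+1)^{\Delta'^2}$ graphs of maximum degree at most $\Delta$. Since $2n/\Delta \le 8s \le (2s)^3$, Lemma \ref{lem3c} yields
$$
10 n d^2 \log Q \ge \Delta'^2 \log (s!+1) \gg \Delta'^2 s \log (2s) \gg n \Delta \log (2n/\Delta),
$$
as required.
\end{proof}

%-----------------------------------------
\section{Matrices supported on induced matchings} \label{Sec4}

\subsection{The pattern of zeros} \label{Sub41}

A \emph{pattern} is a set $P$ of positions of a matrix. A set of positions $(u_1,v_1), \ldots, (u_K,v_K) \in P$ is an \emph{induced matching} of $P$ if $(u_i, v_j) \notin P$ whenever $i \ne j$. In this case the rows $u_i$ are distinct, and so are the columns $v_i$. If a matrix vanishes outside $P$, then its submatrix on these rows and columns, taken in the given order, is diagonal.

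\begin{figure}[ht]
$$
\begin{pmatrix}
0 & a_1 & b_1 \\
a_2 & 0 & c_1 \\
b_2 & c_2 & 0
\end{pmatrix}
$$
\caption{A pattern which splits into three induced matchings of size $2$}
\label{fig1}
\end{figure}

The following lemma and its proof are a simplified form of the construction from error-correcting codes of Alon, Moitra and Sudakov \cite{AMS13}.

\begin{lem} \label{lem4a}
Let $K \ge 2$ be a power of $2$ and let $M = K^{16}$. There is a pattern $P \subseteq [M] \times [M]$ which is the disjoint union of at least $M^2/(2K)$ induced matchings of size $K$.
\end{lem}

\begin{proof}
Put $r = 4 \log K$ and identify $[M]$ with $[16]^r$. Let $P$ consist of the pairs $(u,v)$ which agree in fewer than $r/8$ coordinates. A uniformly random pair agrees in $r/16$ coordinates on average, so $|P| \ge M^2/2$ by Markov's inequality.

For each $D \subseteq [r]$ with $|D| > 7r/8$, choose a subspace $C_D \subseteq \bF_2^D$ of dimension $r/4$ whose nonzero vectors have weight at least $r/8$. The greedy argument of Gilbert and Varshamov provides one. Indeed, the binary entropy of $1/8$ is less than $5/8$, so at most $2^{5r/8}$ vectors have weight less than $r/8$. A subspace of dimension $j < r/4$ therefore has at most $2^{j+5r/8} < 2^{|D|}$ vectors at distance less than $r/8$ from it, and we may adjoin any other vector.

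Let $(u,v) \in P$ and let $D$ be the set of coordinates in which $u$ and $v$ differ. For $c \in C_D$, let $(u^c, v^c)$ be obtained by exchanging $u_i$ and $v_i$ at every $i$ with $c_i = 1$. This defines a free action of $C_D$ on the pairs which differ exactly on $D$. Thus $P$ is partitioned into orbits of size $2^{r/4} = K$. If $c \ne c'$, then $u^c$ and $v^{c'}$ agree at every $i$ with $c_i \ne c_i'$. There are at least $r/8$ such coordinates, so $(u^c, v^{c'}) \notin P$. Hence each orbit is an induced matching.
\end{proof}

\subsection{Distinct representatives of planes} \label{Sub42}

\begin{lem} \label{lem4b}
Let $R$ be a prime power and let $J$ be a set of at most $R^3/2$ pairs $(\beta, c) \in (\bF_R^3 \setminus \{0\}) \times \bF_R$. Then there are pairwise distinct points $p(\beta,c) \in \bF_R^3$, for $(\beta,c) \in J$, such that $\beta \cdot p(\beta,c) = c$.
\end{lem}

\begin{proof}
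By Hall's theorem, it suffices to show that for every nonempty $J' \subseteq J$, the planes $\{ p : \beta \cdot p = c \}$ with $(\beta,c) \in J'$ cover at least $|J'|$ points. If $|J'| \le R^2$, then one plane is enough. Otherwise $J'$ defines at least $R$ distinct planes, because each plane comes from exactly $R-1$ pairs. Two distinct planes share at most $R$ points, so $R$ distinct planes cover at least
$$
R \cdot R^2 - \binom{R}{2} R \ge \frac{R^3}{2} \ge |J'|
$$
points.
\end{proof}

\subsection{The main construction} \label{Sub43}

We now cut a set into small pieces, in the manner of Lupanov's tabulation method \cite{Lup56}, and store each piece in one position of the pattern. The value at that position names the block containing the piece, and the position itself tells which piece of that block is meant.

\begin{prop} \label{prop4c}
Let $R \ge 2$ be a power of $2$, let $B = R^3/8$, and suppose that $|F|^{\ell} > B$. Let $g$, $h$ and $L$ be positive integers such that a set of size $L$ has at most $R$ subsets of size at most $h$. Let $X$ be the disjoint union of $g$ \emph{groups}, each of which is the disjoint union of $B$ \emph{blocks} of size at most $L$. Then the family of all $S \subseteq X$ which have at most $2Bh$ elements in each group has a matrix model of order $m$, where
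$$
\ell \le m \le \sqrt{2 \ell g R^3} + \ell R^{48}.
$$
\end{prop}

\begin{proof}
{\bf Step 1: the support.} Put $K = R^3$ and $M = K^{16} = R^{48}$, and let
$$
t = \left\lceil \frac{1}{M} \sqrt{\frac{2Kg}{\ell}} \right\rceil, \qquad m = \ell t M.
$$
Then $m$ satisfies the stated bounds. We regard an element of $\M_m(F)$ as an array with $tM$ rows and $\ell tM$ columns whose entries are column vectors in $F^{\ell}$. It maps $w \in F^m$ to a vector $z \in F^m$ with components $z_u \in F^{\ell}$, for $u \in [tM]$.

Tile this array with $\ell t^2$ copies of the pattern of Lemma \ref{lem4a}. An induced matching of one tile is induced in the whole pattern. Hence we have at least $\ell t^2 M^2/(2K) \ge g$ disjoint induced matchings of size $R^3$. Assign one of them to each group $\Gamma$, and index its positions as
$$
(u(\Gamma,p), v(\Gamma,p)), \qquad p \in \bF_R^3.
$$

{\bf Step 2: the matrices.} Index the blocks of each group by $B$ distinct nonzero vectors $\beta \in \bF_R^3$. For these $\beta$, choose distinct nonzero labels $\alpha_{\beta} \in F^{\ell}$. For the block $\beta$ of the group $\Gamma$, list all of its subsets of size at most $h$ as
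$$
T(\Gamma, \beta, c), \qquad c \in \bF_R,
$$
with repetitions allowed.

Let $S$ belong to the family and fix a group $\Gamma$. If $S$ has $s$ elements in a block, split them into $\lceil s/h \rceil$ sets of size at most $h$. In this way we obtain a set $J$ of pairs $(\beta,c)$ such that
\begin{equation} \label{eq4a}
S \cap \Gamma = \bigcup_{(\beta,c) \in J} T(\Gamma,\beta,c) \quad \text{and} \quad |J| \le B + \frac{|S \cap \Gamma|}{h} \le 3B \le \frac{R^3}{2}.
\end{equation}
Let $p(\beta,c)$ be the distinct points given by Lemma \ref{lem4b}. For each $(\beta,c) \in J$, we write $\alpha_{\beta}$ in the position with index $p(\beta,c)$ of the matching of $\Gamma$. We do this for every group and let all other entries be zero. This defines $V_S$.

{\bf Step 3: the subspaces.} Let $x$ lie in the block $\beta$ of the group $\Gamma$, and put
$$
I_x = \{ p \in \bF_R^3 : x \in T(\Gamma, \beta, \beta \cdot p) \}.
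$$
Let $U_x$ be the space of pairs $(w,z)$ such that $w$ is supported on the columns $v(\Gamma,p)$ with $p \in I_x$, and
$$
z_{u(\Gamma,p)} = w_{v(\Gamma,p)} \, \alpha_{\beta} \quad \text{for all } p \in I_x.
$$
This space does not depend on $S$. Let $\ld(w)$ be the sum of the coordinates of $w$.

{\bf Step 4: verification.} Keep $x$, $\beta$ and $\Gamma$ as in Step 3. Write $e_p \in F^{\ell}$ for the entry of $V_S$ at $(u(\Gamma,p), v(\Gamma,p))$. The matching of $\Gamma$ is induced and $V_S$ vanishes outside the pattern. Thus every $w$ supported on the columns of this matching satisfies $(V_S w)_{u(\Gamma,p)} = w_{v(\Gamma,p)} e_p$. It follows that $Z(x,S)$ is spanned by the standard basis vectors of the columns $v(\Gamma,p)$ for which
\begin{equation} \label{eq4b}
p \in I_x \quad \text{and} \quad e_p = \alpha_{\beta}.
\end{equation}
The form $\ld$ takes the value $1$ on each of these vectors.

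We have $e_p = \alpha_{\beta}$ exactly when $p = p(\beta,c)$ for some $c$ with $(\beta,c) \in J$. For such a point we have $\beta \cdot p = c$, so $p \in I_x$ if and only if $x \in T(\Gamma,\beta,c)$. By \eqref{eq4a}, a point satisfying \eqref{eq4b} exists if and only if $x \in S$.
\end{proof}

\begin{thm} \label{thm4d}
For $n \ge 2$, the family of all subsets of $[n]$ has a matrix model of order $m \ll \sqrt{n/\log Q}$.
\end{thm}

\begin{proof}
There is always a model of order $n$. Indeed, let $V_S$ be the diagonal matrix of the indicator function of $S$, let $U_x$ consist of the pairs $(w,z)$ with $w$ supported on $\{x\}$ and $z_x = w_x$, and let $\ld$ be the sum of the coordinates. We may therefore assume that $n$ is large.

Let $R$ be the largest power of $2$ with $R \le n^{1/200}$, and put $B = R^3/8$, $h = L = \log R$ and $g = \lceil n/(Bh) \rceil$. Partition $[n]$ into $g$ groups of $B$ possibly empty blocks of size at most $h$. Each group has at most $Bh$ elements, so Proposition \ref{prop4c} applies to all subsets of $[n]$. Since $gR^3 \le 8n/h + R^3$ and $h \gg \log n$, we obtain from \eqref{eq2a} that
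$$
m \ll \sqrt{\frac{\ell n}{h}} + \ell n^{1/4} \ll \sqrt{\frac{n}{\log Q}},
$$
as claimed.
\end{proof}

%-----------------------------------------
\section{Sets of bounded size} \label{Sec5}

In this section, $X$ is a set with at most $n$ elements and $\Delta$ is a real number with $\ell \le \Delta \le n$. We consider a family $\cS$ of at most $n$ subsets of $X$, each of size at most $\Delta$. When $\Delta$ is small compared with $n$, random linear equations are sufficient.

\begin{prop} \label{prop5a}
The family $\cS$ has a matrix model of order $m = 4 \lceil \sqrt{\Delta \ell} \, \rceil$.
\end{prop}

\begin{proof}
Note that $m \ge 4\ell$ and $\Delta \ell \le m^2/16$. For each $x \in X$, choose independently and uniformly a vector $w_x \in \{1\} \times \Omega^{m-1}$, an $\ell \times m$ matrix $A_x$ with rows $a_{x,1}, \ldots, a_{x,\ell} \in \Omega^m$, and a vector $b_x \in \Omega^{\ell}$. Let $\ld$ be the first coordinate and put
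$$
U_x = \{ (t w_x, z) : t \in F, \ z \in F^m, \ A_x z = t b_x \}.
$$
Then $Z(x,S)$ is the line spanned by $w_x$ if
\begin{equation} \label{eq5a}
A_x V_S w_x = b_x,
\end{equation}
and it is zero otherwise. For each $S \in \cS$, let $V_S$ be a common solution of the equations \eqref{eq5a} with $x \in S$, chosen as a function of the data $(w_x, A_x, b_x)_{x \in S}$ only. If there is no solution, put $V_S = 0$. Fix a linear order on $X$. We attach a bad event to each pair $(x,S) \in X \times \cS$.

{\bf Case I:} $x \notin S$. The bad event is that \eqref{eq5a} holds. Since $b_x$ is independent of $A_x V_S w_x$, its probability is at most $Q^{-\ell}$.

{\bf Case II:} $x \in S$. Let $E \subseteq F^m \otimes F^m$ be spanned by the tensors $a_{y,i} \otimes w_y$ with $y \in S$, $y < x$ and $i \in [\ell]$. The bad event is that the $\ell$ tensors $a_{x,i} \otimes w_x$ are linearly dependent modulo $E$. We condition on $E$, which has dimension at most $m^2/16$.

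For $w \in F^m$, put $E_w = \{ a \in F^m : a \otimes w \in E \}$, and call $w$ \emph{heavy} if $\dim E_w > m/2$. If $w_1', \ldots, w_r'$ are linearly independent heavy vectors, then the sum of the spaces $E_{w_j'} \otimes w_j'$ is direct and lies in $E$. Hence the heavy vectors span a space of dimension at most $m/8$. By \eqref{eq2b}, the vector $w_x$ is heavy with probability at most $Q^{-m/2}$. Given a value of $w_x$ which is not heavy, the rows of $A_x$ are linearly dependent modulo $E_{w_x}$ with probability at most
$$
\sum_{i=0}^{\ell-1} Q^{i-m/2} \le (Q^{\ell}-1) Q^{-m/2}.
$$
Thus the bad event has probability at most $Q^{\ell - m/2} \le Q^{-\ell}$.

There are at most $n^2$ pairs and $Q^{-\ell} \le n^{-3}$, so some outcome avoids all bad events. For this outcome and each $S \in \cS$, the tensors $a_{x,i} \otimes w_x$ with $x \in S$ and $i \in [\ell]$ are linearly independent. They are the coefficient vectors of the linear system defining $V_S$, so that system is solvable. Therefore \eqref{eq5a} holds exactly when $x \in S$.
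\end{proof}

\begin{thm} \label{thm5b}
The family $\cS$ has a matrix model of order $m$, where
$$
\ell \le m \ll \sqrt{\frac{\Delta \log (2n/\Delta)}{\log Q}}.
$$
\end{thm}

\begin{proof}
Put $\theta = n/\Delta \ge 1$. If $\theta > n^{1/400}$, or if $n$ is bounded by an absolute constant, then $\log n \ll \log (2\theta)$. In this case the theorem follows from Proposition \ref{prop5a} and \eqref{eq2a}. From now on, $n$ is large and $\theta \le n^{1/400}$.

Let $R$ be the largest power of $2$ with $R \le n^{1/200}$, so that $R \ge 9\theta$. Put
$$
B = \frac{R^3}{8}, \qquad h = \left\lfloor \frac{\log R}{\log (9\theta)} \right\rfloor, \qquad L = \lceil 2 \theta h \rceil, \qquad g = \left\lceil \frac{\Delta}{Bh} \right\rceil.
$$
Then $h \ge 1$ and $h \gg \log n/\log(2\theta)$. Since $h \le L \le 3\theta h$, the number of subsets of size at most $h$ of a set of size $L$ is at most
$$
(eL/h)^h \le (9\theta)^h \le R.
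$$

Send each element of $X$ independently to one of $g$ groups, chosen uniformly. The expected size of a group is at most $\theta Bh$, and the expected size of its intersection with a given $S \in \cS$ is at most $Bh$. By the Chernoff bound, each of these sizes exceeds twice the stated bound with probability at most $e^{-Bh/3}$. There are at most $(n+1)g \le n(n+1)$ such events, and $B \gg n^{3/200}$. Hence some partition into groups avoids all of them. Each of its groups has at most $2\theta Bh$ elements, so it can be split into $B$ blocks of size at most $L$.

Proposition \ref{prop4c} now gives a matrix model for $\cS$ of order $m \ge \ell$. As $gR^3 \le 8\Delta/h + R^3$, we have
$$
m \ll \sqrt{\frac{\ell \Delta}{h}} + \ell n^{1/4} \ll \sqrt{\frac{\Delta \log (2\theta)}{\log Q}} + n^{1/4} \log n.
$$
The first term on the right dominates, because $\Delta \ge n^{399/400}$ and $Q \le n$.
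\end{proof}

%-----------------------------------------
\section{Proof of Theorems \ref{thm1c} and \ref{thm1d}} \label{Sec6}

To pass from bipartite graphs to all graphs, we repeatedly halve the maximum degree by removing a maximum cut, as in the work of Lov\'asz \cite{Lov66}.

\begin{thm} \label{thm6a}
For every field $F$ and all integers $1 \le \Delta < n$, we have
$$
\pdim_F(n,\Delta) \asymp \adim_F(n,\Delta) \asymp \sqrt{\frac{\Delta \log (2n/\Delta)}{\log Q}} + \frac{\log n}{\log Q}.
$$
\end{thm}

\begin{proof}
The lower bounds are given by Proposition \ref{prop3d}. For the upper bounds, let $G$ be a graph on $[n]$ of maximum degree at most $\Delta$, and put $G_0 = G$. Given $G_j$, choose a bipartition of $[n]$ which is crossed by as many edges of $G_j$ as possible. Let $H_j$ consist of the crossing edges and let $G_{j+1}$ consist of the others. At least half of the edges of $G_j$ at any vertex are crossing, since otherwise moving that vertex would enlarge the cut. By induction, $G_j$ and $H_j$ have maximum degree at most $\Delta_j := 2^{-j}\Delta$.

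Let $r \ge 0$ be the least integer with $\Delta_r < \ell$. Then
$$
G = H_0 \cup \cdots \cup H_{r-1} \cup G_r,
$$
and $\rho(G_r) \le 3\ell$ by Lemma \ref{lem2a}(3). For $j < r$, we apply Theorem \ref{thm5b} with $\Delta_j$ to the neighborhoods of the vertices on one side of $H_j$, and then Lemma \ref{lem2b}. Since $\log(2n/\Delta_j) \le (j+1)\log(2n/\Delta)$, this gives
$$
\rho(H_j) \ll \sqrt{\frac{j+1}{2^j}} \, \sqrt{\frac{\Delta \log (2n/\Delta)}{\log Q}}.
$$
The first factor is summable over $j \ge 0$. Hence Lemma \ref{lem2a}(2) yields
$$
\rho(G) \ll \sqrt{\frac{\Delta \log (2n/\Delta)}{\log Q}} + \ell,
$$
and we conclude by Lemma \ref{lem2a}(1) and \eqref{eq2a}.
\end{proof}

\begin{cor} \label{cor6b}
Every graph $G$ on $n \ge 2$ vertices satisfies $\pdim_F(G), \adim_F(G) \ll \sqrt{n/\log Q}$. For almost all graphs on $[n]$, both parameters exceed $\frac{1}{7}\sqrt{n/\log Q}$.
\end{cor}

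\begin{proof}
For the upper bound, take $\Delta = n-1$ in Theorem \ref{thm6a} and note that $\log n \ll \sqrt{n/\log n} \le \sqrt{n/\log Q}$. For the lower bound, apply Lemma \ref{lem3c} with $d = \lfloor \frac{1}{7}\sqrt{n/\log Q} \rfloor$, which is positive for large $n$. At most $2 \cdot 2^{10n^2/49}$ of the $2^{n(n-1)/2}$ graphs on $[n]$ have one of the two parameters at most $d$.
\end{proof}

%-----------------------------------------
\section{Span programs} \label{Sec7}

A \emph{span program} over $F$ of size $s$ consists of vectors $v_1, \ldots, v_s$ and a target vector $t$ in a vector space over $F$. Each $v_j$ is labeled by a literal, that is, by an input variable or its negation. The program computes $f : \{0,1\}^k \to \{0,1\}$ if $f$ takes the value $1$ exactly on those inputs for which $t$ lies in the span of the vectors with true labels \cite{KW93}. We allow $t=0$, which matters only for the constant function $1$.

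It is convenient to describe a span program by equations.

\begin{lem} \label{lem7a}
Consider a finite system of inhomogeneous linear equations over $F$ in which $s$ of the unknowns are labeled by literals. Suppose that $f$ takes the value $1$ exactly on those inputs for which the system has a solution with every falsely labeled unknown equal to zero. Then $\SP_F(f) \le s$.
\end{lem}

\begin{proof}
Write the system as $\sum_{j=1}^s y_j v_j + \sum_i y_i' v_i' = t$, where the $y_j$ are the labeled unknowns. The images of $v_1, \ldots, v_s$ and $t$ modulo the span of the $v_i'$ form the required program.
\end{proof}

\begin{thm} \label{thm7b}
Let $k \ge 1$ and put $\kappa = \min(k, \log |F|)$. Every $f : \{0,1\}^k \to \{0,1\}$ satisfies $\SP_F(f) \ll \sqrt{2^k/\kappa}$, and almost all $f$ satisfy $\SP_F(f) > \frac{1}{8}\sqrt{2^k/\kappa}$.
\end{thm}

\begin{proof}
For the upper bound we use the two trees of Ne\v{c}iporuk \cite{Nec62}, but they now select a whole matrix from Theorem \ref{thm4d} rather than a single bit. Put
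$$
\tau = \lceil k/4 \rceil, \qquad a = \lfloor (k-\tau)/2 \rfloor, \qquad b = \lceil (k-\tau)/2 \rceil,
$$
and write the input as $(\xi, \eta, \zeta) \in \{0,1\}^{\tau} \times \{0,1\}^a \times \{0,1\}^b$. We have $\min(\tau, \log|F|) \ge \kappa/4$. By Theorem \ref{thm4d}, the family of all subsets of $\{0,1\}^{\tau}$ has a matrix model of order
$$
m \ll \sqrt{2^{\tau}/\kappa}.
$$
Let $V_{\eta,\zeta}$ be the matrix of the set $\{ \xi : f(\xi,\eta,\zeta) = 1 \}$, and let $E_{\xi}$ be an endomorphism of $F^m \times F^m$ with kernel $U_{\xi}$.

We introduce unknown vectors $w_{\sg} \in F^m$ for the binary words $\sg$ of length at most $b$, and $z_{\sg} \in F^m$ for those of length at most $a$. The empty word is denoted by $\varnothing$, and labeling a vector means labeling each of its coordinates. We impose the following equations, which involve some further unknowns.
\begin{enumerate}
\item $w_{\sg} = w_{\sg 0} + w_{\sg 1}$ for $|\sg| < b$. The vector $w_{\sg \epsilon}$ has the label ``$\zeta_{|\sg|+1} = \epsilon$''.

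\item $z_{\eta'} = \sum_{\zeta' \in \{0,1\}^b} V_{\eta', \zeta'} w_{\zeta'}$ for every $\eta' \in \{0,1\}^a$.

\item $z_{\sg} - z_{\sg \epsilon} = y_{\sg \epsilon}$ for $|\sg| < a$ and $\epsilon \in \{0,1\}$. The vector $y_{\sg \epsilon} \in F^m$ has the label ``$\eta_{|\sg|+1} \ne \epsilon$''.

\item $E_{\xi'}(w_{\varnothing}, z_{\varnothing}) = \sum_{j=1}^{\tau} y'_{\xi', j}$ for every $\xi' \in \{0,1\}^{\tau}$. The vector $y'_{\xi',j} \in F^{2m}$ has the label ``$\xi_j \ne \xi_j'$''.

\item $\ld(w_{\varnothing}) = 1$.
\end{enumerate}

Fix an input and set the falsely labeled unknowns to zero. In (1), one child of each word is zero and the other equals its parent. Hence $w_{\zeta} = w_{\varnothing}$, and $w_{\zeta'} = 0$ for all other words $\zeta'$ of length $b$. The equations (3) say exactly that each $z_{\sg}$ equals its child in the direction $\eta_{|\sg|+1}$. Thus (1)--(3) have a solution for every value of $w_{\varnothing}$, and they force
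$$
z_{\varnothing} = z_{\eta} = V_{\eta,\zeta} w_{\varnothing}.
$$
The equation (4) can always be satisfied when $\xi' \ne \xi$. When $\xi' = \xi$, it says that $(w_{\varnothing}, z_{\varnothing}) \in U_{\xi}$. By (5) and the definition of a matrix model, the system is solvable if and only if $f(\xi,\eta,\zeta) = 1$.

Since $\tau 2^{\tau} \ll 2^{3k/8} \ll 2^{(k-\tau)/2}$, Lemma \ref{lem7a} gives
$$
\SP_F(f) \le m \left( 2^{b+1} + 2^{a+1} + 2 \tau 2^{\tau} \right) \ll m \, 2^{(k-\tau)/2} \ll \sqrt{2^k/\kappa}.
$$

For the lower bound, let $1 \le s \le 2^k$. A program of size at most $s$ may be padded with zero vectors to have size $s$, and we may assume that its vectors and its target lie in $F^{s+1}$. It is then given by one of $(2k)^s$ labelings and by $(s+1)^2 \le 4s^2$ field elements. If $|F| \le 2^k$, each labeling gives at most $2^{4\kappa s^2}$ functions. Otherwise $\kappa = k$. For a fixed labeling, the value of the function at an input is determined by the rank of the vectors with true labels, taken with and without the target. By Lemma \ref{lem3b}, each labeling then gives at most
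$$
\left( 2^{k+1}(s+1)^2 + 1 \right)^{4s^2} \le 2^{28 \kappa s^2}
$$
functions. Now take $s = \lfloor \frac{1}{8}\sqrt{2^k/\kappa} \rfloor$ with $k$ large. The number of functions with $\SP_F(f) \le s$ is at most $(2k)^s \, 2^{(7/16) 2^k} = o(2^{2^k})$.
\end{proof}

%-----------------------------------------
\end{document}
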